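\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,algorithm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\dist}{\operatorname{dist}}

\title{On Fast Convergence of Stabilized SQP and Multiplier Methods\\ from Arbitrary Dual Starting Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Without a constraint qualification, the local theory of stabilized sequential quadratic programming (sSQP) and of the method of multipliers requires a dual starting point close to a noncritical multiplier. From other starting points, both methods can be attracted to a critical multiplier and lose their rate. We show that a suitably weighted primal proximal term removes this requirement. We assume only that the second derivatives are Lipschitz continuous and that the second-order sufficient condition holds for \emph{some} multiplier, which the algorithms do not know. First, the proximal method of multipliers with fixed parameters converges $R$-linearly from every initial multiplier, provided that the penalty parameter is large enough relative to the proximal weight and its reciprocal. An example shows that the rate can be sublinear if the proximal term is absent or too weak. Second, a proximal sSQP method with a curvature safeguard converges $Q$-quadratically from every initial multiplier, with inequality constraints handled by active-set identification. There is no exceptional set of initial multipliers, and both rates hold even when the limit is critical. The proofs replace the usual error bound by an approximate conservation law.
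\end{abstract}

\section{Introduction}
This paper concerns the nonlinear program
\begin{equation}\label{nlp}
 \min_{x\in\R^n} f(x)\quad\text{subject to}\quad h(x)=0,\quad g(x)\le0,
\end{equation}
with $m$ equality and $p$ inequality constraints. Put $c:=(h,g)$, $Y:=\R^m\times\R^p_+$ and $L(x,y):=f(x)+y^\top c(x)$. A pair $z=(x,y)$, with $y=(\lambda,\mu)$, is a Karush--Kuhn--Tucker (KKT) pair when
$$
 \mathcal R(z):=\bigl(\nabla_xL(z),\,h(x),\,\min\{\mu,-g(x)\}\bigr)
$$
vanishes. Let $\bar x$ be a stationary point and $\M$ its set of multipliers. We impose no constraint qualification, so $\M$ may be unbounded. A multiplier $y^*\in\M$ is noncritical exactly when the error bound $|x-\bar x|+\dist(y,\M)=O(|\mathcal R(z)|)$ holds near $(\bar x,y^*)$, and this is the case under the second-order sufficient condition (SOSC) at $y^*$ \cite{IS12}. The remaining multipliers are called critical.

Wright~\cite{W98} introduced sSQP to obtain fast convergence when multipliers are not unique. His assumptions were weakened by Hager~\cite{H99}, reduced to SOSC by Fern\'andez and Solodov~\cite{FS10}, and reduced to noncriticality, for equality constraints, by Izmailov and Solodov~\cite{IS12}. Hang and Sarabi~\cite{HS26} treat composite problems. Wu, Wang and Hu~\cite{WWH} recently showed that the primal sequence of sSQP need not converge $Q$-superlinearly, and restored this property by correcting the multipliers. In all these results, $y_0$ must be close to a multiplier that satisfies SOSC or is at least noncritical.

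The situation is similar for the method of multipliers. If the constraints are equalities with independent gradients and SOSC holds, the method converges linearly from any initial multiplier once the penalty parameter is large~\cite{B82}. The results without a constraint qualification~\cite{FS12,IKS15} again need a good dual starting point. For the proximal method of multipliers of Rockafellar~\cite{R76}, Pennanen~\cite{P02} proved local linear convergence on nonconvex problems under strong regularity.

The restriction on $y_0$ reflects how these methods behave. Critical multipliers usually exist when $\M$ is not a singleton, and they attract Newton-type iterations. This effect is regarded as the main reason for slow convergence on degenerate problems~\cite{IS11,IS15}. Dual stabilization does not eliminate it: under a 2-regularity condition, sSQP converges to a critical multiplier, only linearly, from a set with nonempty interior~\cite{IKS18}. Accordingly, the rate results for globalized sSQP methods~\cite{GKR17,ISU15} assume that the multipliers approach a suitable limit. We ask whether a good multiplier has to be approximately known, or whether it is enough that one exists.

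\subsection{Contributions}
We show that existence is enough. Suppose that SOSC holds for some $\bar y\in\M$, let $x_0$ be close to $\bar x$, and let $y_0$ be any point of a prescribed bounded subset of $Y$.

Theorem~\ref{thm:pmm} concerns the proximal method of multipliers with proximal weight $\sigma$ and penalty parameter $1/\rho$. It gives $R$-linear convergence whenever $K\rho\le\sigma\le1/(K\rho)$, where $K$ is a constant. Thus any fixed $\sigma>0$ works once the penalty parameter is large. The subproblems need only be solved to approximate stationarity by a descent method. By Proposition~\ref{prop:ex}, the lower bound on $\sigma/\rho$ cannot be dropped. In particular, the theorem is false for the classical method of multipliers.

Theorem~\ref{thm:sqp} concerns a proximal sSQP method for equality constraints, which uses linear systems and a semidefiniteness test. It converges $Q$-quadratically from all these starting points, with a bounded number of linear systems per iteration. Corollary~\ref{cor:ineq} covers inequality constraints. It also gives an explicit parameter choice that works in a full neighborhood of \emph{every} KKT pair $(\bar x,y^*)$, critical or not.

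The mechanism can be seen for $f=0$ and $h(x)=x^2/2$, where $y=0$ is the critical multiplier. Both methods discretize the flow $\sigma\dot x=-yx$, $\rho\dot y=x^2/2$. This flow conserves $\frac{\sigma}{2\rho}x^2+y^2$, so no nonconstant trajectory tends to $(0,0)$. We prove that an approximate form of this law holds around every multiplier of a general problem. Consequently, a sequence can converge only if the components responsible for slow convergence are negligible along it.

The results are local in $x$, and the constants in the rates depend on the sequence. They do not cover problems in which no multiplier satisfies SOSC.

\medskip\noindent{\bf Notations.}
We write $|\cdot|$ for the Euclidean norm and its operator norm, $P_Y$ for the projection onto $Y$, and $N_Y(y):=\{q\in\{0\}^m\times\R^p_-:\ y^\top q=0\}$ for the normal cone. Further, $J:=c'$, $\bar J:=J(\bar x)$ and $H(y):=\nabla^2_{xx}L(\bar x,y)$. For a weight $\kappa>0$, specified in each section, primal-dual vectors are measured by
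$$
 \|(d,\eta)\|^2:=\kappa|d|^2+|\eta|^2 .
$$

\section{Preliminaries}\label{sec:pre}
\subsection{Assumptions and constants}
The following two assumptions are in force throughout.

\begin{assumption}
The second derivatives of $f$ and $c$ are Lipschitz continuous on a closed ball $B$ of radius $\delta>0$ around $\bar x$.
\end{assumption}

For $y'\in\M$, the critical cone $\mathcal C$ consists of all $u$ such that $\bar J_iu=0$ if $i\le m$ or $y_i'>0$, and $\bar J_iu\le0$ for the other active indices. It does not depend on the choice of $y'$.

\begin{assumption}[SOSC at some multiplier]\label{ass:sosc}
There are $\bar y\in\M$ and $\gamma>0$ such that $u^\top H(\bar y)u\ge\gamma|u|^2$ for all $u\in\mathcal C$.
\end{assumption}

We put $\bar z:=(\bar x,\bar y)$. The proofs distinguish two kinds of positive constants, whose values may change from line to line.
\begin{itemize}
\item $C$ and the symbol $O(\cdot)$ depend only on the problem, on $\bar y$ and $\delta$, and on a bound for the multipliers involved. They do not depend on the parameters $K,\kappa,\sigma,\rho$ of the methods.
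\item $C'$ may also depend on these parameters and on a fixed comparison multiplier or sequence, but not on the iteration index.
\end{itemize}
We use Hoffman's bound~\cite{Hof} in the following form. The distance from a point to the solution set of a consistent system of linear equations and inequalities is at most a constant times the violation, and the constant depends only on the matrix.

\subsection{Estimates at arbitrary multipliers}
In this subsection all constraints are active, that is, $c(\bar x)=0$. Let $x\in B$, $y\in Y$ and $y'\in\M$, and let $w$ satisfy $q:=c(x)+w\in N_Y(y)$. Set
$$
 v:=\nabla_xL(x,y),\qquad d:=x-\bar x,\qquad e:=|d|,\qquad \eta:=y-y'.
$$
Thus $(v,w)$ is a KKT residual of $(x,y)$. Define
$$
 \Gamma(y'):=v^\top d+2w^\top\eta,\qquad P:=-q^\top y',\qquad \pi:=\sum_{i>m,\ y_i'>0}|q_i| .
$$
Then $P\ge0$ and $\pi\le C'P$, and $\pi=0$ implies $P=0$. Let $\mathcal I$ consist of the indices $i\le m$ and those with $y_i>0$ or $y'_i>0$. Finally, let $u$ be the projection of $d$ onto the cone
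$$
 \{u:\ \bar J_iu=0\ (i\in\mathcal I),\ \ \bar J_iu\le0\ (i\notin\mathcal I)\}\subset\mathcal C .
$$
The factor $2$ in $\Gamma$ cancels the term $\eta^\top c''(\bar x)[d,d]$. For this reason the next lemma does not require $y$ to be close to $y'$.

\begin{lemma}\label{lem:key}
The following assertions hold.
\begin{itemize}
\item[{\rm(i)}] We have $|d-u|\le C(|w|+e^2+\pi)$ and
$$
 \bigl|\Gamma(y')-u^\top H(y')u-2P\bigr|\le C(|v|+e)(|w|+e^2+\pi).
$$
\item[{\rm(ii)}] If $\pi=0$, then, with $\omega:=|v|+|w|+e(e+|\eta|)$,
$$
 |u^\top H(y')u|\le C'\omega^2,\qquad |L(x,y)-f(\bar x)|\le C'\omega^2+Ce^2(e+|\eta|).
$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\bar Jd=q-w+O(e^2)$, $q\le0$ and $|q_{\mathcal I}|\le\pi$. There are finitely many sets $\mathcal I$, so Hoffman's bound gives the estimate of $|d-u|$. By Taylor's formula,
$$
 v=H(y')d+J(x)^\top\eta+O(e^2),\qquad J(x)d=2c(x)-\bar Jd+O(e^3).
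$$
Since $\eta^\top c(x)=P-\eta^\top w$, it follows that
$$
 \Gamma(y')=d^\top H(y')d+2P-\eta^\top\bar Jd+O(e^3).
$$
The vector $\eta$ vanishes outside $\mathcal I$, so $\eta^\top\bar Jd=(\bar J^\top\eta)^\top(d-u)$. Moreover, $\bar J^\top\eta=\nabla_xL(\bar x,y)=v+O(e)$. As $|u|\le e$, replacing $d$ by $u$ in the quadratic term costs $O(e|d-u|)$. This proves (i).

(ii) Consider the quadratic form $Q(d,\eta_{\mathcal I}):=\frac12d^\top H(y')d+\eta_{\mathcal I}^\top\bar J_{\mathcal I}d$. Diagonalizing it shows that $|Q|\le C'|\nabla Q|^2$ everywhere. Since $q_{\mathcal I}=0$,
$$
 \nabla Q(d,\eta_{\mathcal I})=(v,-w_{\mathcal I})+O(e(e+|\eta|))=O(\omega).
$$
By (i), also $\nabla Q(u,\eta_{\mathcal I})=O(\omega)$. It remains to note that $Q(u,\eta_{\mathcal I})=\frac12u^\top H(y')u$ and $L(x,y)-f(\bar x)=Q(d,\eta_{\mathcal I})+O(e^2(e+|\eta|))$.
\end{proof}

We now take $y'=\bar y$. Part (ii) below is the classical quadratic growth of the augmented Lagrangian~\cite{R74}.

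\begin{lemma}\label{lem:sosc}
The following assertions hold.
\begin{itemize}
\item[{\rm(i)}] There is $C$ such that, if $|v|+e\le1/C$, then
\begin{equation}\label{minty}
 \Gamma(\bar y)\ge\gamma e^2-C(|v|+e)(|w|+e^2)
\end{equation}
and
\begin{equation}\label{holder}
 e^2\le C(|v|^2+|w|).
\end{equation}
\item[{\rm(ii)}] If $\delta$ is small enough, then $f(x)-\bar y^\top w+C|w|^2\ge f(\bar x)+\gamma e^2/4$ for all $x\in B$ and all $w$ with $c(x)+w\in\{0\}^m\times\R^p_-$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Here $\pi\le CP$ and $u^\top H(\bar y)u\ge\gamma e^2-2\gamma e|d-u|$. Apply Lemma~\ref{lem:key}(i). For small $|v|+e$, the terms containing $\pi$ are absorbed by $2P$, which gives \eqref{minty}. Since $\Gamma(\bar y)\le|v|e+C|w|$, estimate \eqref{holder} follows.

(ii) Put $P:=-\bar y^\top(c(x)+w)\ge0$. Hoffman's bound gives $\dist(d,\mathcal C)\le C(|w|+e^2+P)$. Hence
$$
 f(x)-\bar y^\top w=L(x,\bar y)+P\ge f(\bar x)+\tfrac\gamma2e^2+P-Ce(|w|+e^2+P).
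$$
Take $\delta$ small and apply Young's inequality to $e|w|$.
\end{proof}

The quantity $\Gamma$ measures the change of the weighted distance to $z':=(\bar x,y')$ in a proximal step. Let $\sigma,\rho>0$ and $\kappa=\sigma/(2\rho)$. Suppose that $z^+=(x,y)$ is reached from $z$ by the step $\Delta=(\Delta x,\Delta y)$, and put $a:=v+\sigma\Delta x$ and $b:=w+\rho\Delta y$. Expanding the squares gives
\begin{equation}\label{energy}
 \|z-z'\|^2-\|z^+-z'\|^2=\|\Delta\|^2+\rho^{-1}\bigl(\Gamma(y')-a^\top d-2b^\top\eta\bigr).
\end{equation}

\section{Failure of linear convergence for weak proximal terms}
The augmented Lagrangian with penalty parameter $1/\rho$ is
$$
 L_\rho(x,y):=\max_{\tilde y\in Y}\Bigl\{L(x,\tilde y)-\frac\rho2|\tilde y-y|^2\Bigr\}.
$$
The maximum is attained at $y^+=P_Y(y+c(x)/\rho)$. The function $L_\rho$ is concave in $y$, with $\nabla_yL_\rho=\rho(y^+-y)$ and $\nabla_xL_\rho=\nabla_xL(x,y^+)$. The proximal method of multipliers is
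\begin{equation}\label{pmm}
 x_{k+1}\approx\operatorname*{argmin}_x\Bigl\{L_\rho(x,y_k)+\frac\sigma2|x-x_k|^2\Bigr\},\qquad
 y_{k+1}=P_Y\bigl(y_k+c(x_{k+1})/\rho\bigr).
\end{equation}
The classical method has $\sigma=0$, and the choice in~\cite{R76} is $\sigma=\rho$. For $\ell>0$, consider
\begin{equation}\label{ex}
 \min_{x\in\R}\ \ell|x|^3/3\quad\text{subject to}\quad x^2/2=0 .
\end{equation}
The second derivatives are Lipschitz continuous, $\bar x=0$ and $\M=\R$. SOSC holds for every $y>0$, and $y=0$ is critical.

\begin{proposition}\label{prop:ex}
Let $\rho>0$, $0\le\sigma\le\ell^2\rho/2$ and $0<\ell x_0\le-2y_0$. Apply \eqref{pmm} to \eqref{ex} with exact global minimization, choosing a nonnegative minimizer. Then $(x_k,y_k)\to(0,0)$ and
$$
 |y_k|\ge\Bigl(\frac1{|y_0|}+\frac{2k}{\ell^2\rho}\Bigr)^{-1}.
$$
Neither $\{x_k\}$ nor $\{y_k\}$ converges $R$-linearly.
\end{proposition}

\begin{proof}
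Suppose that $0<\ell x_k\le-2y_k$. The function $L_\rho(\cdot,y_k)$ is even and coercive and has a strict local maximum at $0$. Hence a nonnegative minimizer exists, and $x_{k+1}>0$. It satisfies
\begin{equation}\label{exstat}
 \ell x_{k+1}^2+y_{k+1}x_{k+1}+\sigma(x_{k+1}-x_k)=0,\qquad y_{k+1}=y_k+x_{k+1}^2/(2\rho).
\end{equation}
If $\ell x_{k+1}>-2y_{k+1}$, then $\ell(x_{k+1}-x_k)>-x_{k+1}^2/\rho$. The left side of the first equation then exceeds $x_{k+1}^2(\ell/2-\sigma/(\ell\rho))\ge0$, which is impossible. By induction, $0<\ell x_k\le-2y_k$ for all $k$, and
$$
 \frac1{|y_{k+1}|}-\frac1{|y_k|}\le\frac{x_{k+1}^2}{2\rho y_{k+1}^2}\le\frac2{\ell^2\rho}.
$$
The negative sequence $\{y_k\}$ increases, so it converges and $x_k\to0$. If its limit were negative, \eqref{exstat} would give $\sigma(x_{k+1}-x_k)>0$ for all large $k$, contradicting $0<x_k\to0$. Thus $y_k\to0$. The claim on $\{x_k\}$ follows from $\sum_{j>k}x_j^2=2\rho|y_k|$.
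\end{proof}

Thus every negative initial multiplier leads to sublinear convergence from primal points arbitrarily close to $\bar x$, however large the penalty parameter is.

\section{Linear convergence of the proximal method of multipliers}
We now show that such behavior is impossible when $\sigma/\rho$ is large. Choose $\delta$ so that the inactive constraints are negative on $B$ and Lemma~\ref{lem:sosc}(ii) holds for the problem without them. Let $\kappa:=\sigma/(2\rho)$, and write
$$
 e_k:=|x_k-\bar x|,\quad s_k:=|x_{k+1}-x_k|,\quad \tau_k:=|y_{k+1}-y_k|,\quad t_k:=\|z_{k+1}-z_k\| .
$$
Given $K\ge1$, we accept in \eqref{pmm} any $x_{k+1}\in B$ such that
\begin{align}
 L_\rho(x_{k+1},y_k)+\tfrac\sigma2s_k^2&\le L_\rho(x_k,y_k),\label{descent}\\
 |\nabla_xL_\rho(x_{k+1},y_k)+\sigma(x_{k+1}-x_k)|&\le K^{-1}\min\{\sigma,1\}\,s_k.\label{inexact}
\end{align}

\begin{theorem}\label{thm:pmm}
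For every $R>0$ there is $K\ge1$ with the following property. If
$$
 0<K\rho\le\sigma\le1/(K\rho),
$$
then there is a neighborhood $U$ of $\bar x$ such that, for all $x_0\in U$ and all $y_0\in Y$ with $|y_0|\le R$, the following assertions hold.
\begin{itemize}
\item[{\rm(i)}] The method is well defined: at each iteration, any minimizer of the subproblem over $B$ satisfies \eqref{descent}--\eqref{inexact}.
\item[{\rm(ii)}] Every sequence generated under \eqref{descent}--\eqref{inexact} converges $R$-linearly to a point of $\{\bar x\}\times\M$.
\end{itemize}
\end{theorem}

\begin{proof}
The parameter conditions give
\begin{equation}\label{par}
 \rho\le1/K,\qquad \kappa\ge K/2,\qquad \sigma^2\le2\kappa/K .
\end{equation}
For large $K$ and inactive $i$, we have $y_{0,i}+c_i(x)/\rho<0$ on $B$. Such a constraint changes the first subproblem by a constant, and its multiplier is zero afterwards. We may therefore delete it and assume that $c(\bar x)=0$.

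We apply Section~\ref{sec:pre} at $z_{k+1}$, with $v_k:=\nabla_xL(z_{k+1})$ and $w_k:=-\rho(y_{k+1}-y_k)$. In \eqref{energy}, $b=0$ and $a=a_k$ is the vector in \eqref{inexact}. Put $\beta_k:=e_{k+1}^2/\rho$. From \eqref{inexact}, \eqref{par} and $\rho\le\min\{\sigma,1\}/K$ we obtain
\begin{equation}\label{small}
\begin{gathered}
 |v_k|\le2\sigma s_k\le3K^{-1/2}t_k,\\
 e_{k+1}\tau_k+|a_k|e_{k+1}/\rho\le3K^{-1/2}\sqrt{\min\{\sigma,1\}\beta_k}\;t_k .
\end{gathered}
\end{equation}

\medskip\noindent{\bf Step 1: Boundedness.}
Set $\Psi_k:=L_\rho(z_k)-f(\bar x)$ and $R_0:=1+R+|\bar y|$. Let $M$ bound $|\nabla_{xx}^2L|$ for $x\in B$ and $|y-\bar y|\le R_0$, and let $C_0:=(9+2M/\gamma)R_0^2$. We show by induction that
\begin{equation}\label{ind}
 \|z_k-\bar z\|\le R_0,\qquad\Psi_k\le C_0\rho .
\end{equation}
Since $L_\rho(\bar x,\cdot)=f(\bar x)$ on $Y$, this holds for $k=0$ if $U$ is small.

Assume \eqref{ind}, and let $x_{k+1}\in B$ satisfy \eqref{descent}. Complementarity gives
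$$
 L_\rho(x_{k+1},y_k)=f(x_{k+1})-y_k^\top w_k+|w_k|^2/(2\rho).
$$
For large $K$, Lemma~\ref{lem:sosc}(ii) and \eqref{descent} then yield
$$
 \tfrac\gamma4\beta_k+\kappa s_k^2+\tfrac14\tau_k^2-R_0\tau_k\le C_0 .
$$
Hence $t_k\le C$ and $e_{k+1}\le CK^{-1/2}$. In particular, minimizers over $B$ are interior points and satisfy \eqref{inexact}.

For any accepted point, $|v_k|+e_{k+1}\le CK^{-1/2}$. Combining \eqref{minty}, \eqref{energy} and \eqref{small}, we obtain for large $K$
\begin{equation}\label{fejer}
 \|z_{k+1}-\bar z\|^2+\tfrac12t_k^2+\tfrac\gamma2\beta_k\le\|z_k-\bar z\|^2 .
\end{equation}
Since $c(x_{k+1})+w_k\in N_Y(y_{k+1})$, the definition of $L_\rho$ gives
\begin{equation}\label{psi}
 \Psi_{k+1}\le L(z_{k+1})-f(\bar x)+\tfrac\rho2\tau_k^2 .
\end{equation}
The right side is at most $|v_k|e_{k+1}+Me_{k+1}^2+\rho\tau_k^2/2$. By \eqref{fejer} and $|v_k|\le4\kappa\rho s_k$, this is at most $C_0\rho$. The induction is complete, and (i) follows.

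\medskip\noindent{\bf Step 2: Convergence.}
By \eqref{fejer}, $\sum_k(t_k^2+\beta_k)<\infty$. Thus $e_k$ and $v_k$ tend to zero, and the sequence has an accumulation point $z_\infty=(\bar x,y_\infty)$ with $y_\infty\in\M$. Let $r_k:=\|z_k-z_\infty\|$. Apply Lemma~\ref{lem:key}(i) with $y'=y_\infty$. For large $k$, the term containing $\pi$ is absorbed by $2P$, and \eqref{energy} gives $r_{k+1}^2\le r_k^2+C'(t_k^2+\beta_k)$. Hence $r_k$ converges, and its limit is zero. Define
$$
 \hat r_k:=\sup_{j\ge k}r_j,\qquad S_k:=\sum_{j\ge k}t_j^2 .
$$
Summing \eqref{fejer} from $k$ onwards gives
\begin{equation}\label{budget}
 \sum_{j\ge k}\beta_j\le C\bigl(\|z_k-\bar z\|^2-\|z_\infty-\bar z\|^2\bigr)\le C\hat r_k .
\end{equation}
From now on $k$ is large. Then $y_{k,i}>0$ whenever $y_{\infty,i}>0$, so $\pi=P=0$ for $y'=y_\infty$.

\medskip\noindent{\bf Step 3: A bound for the remaining steps.}
We claim that
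\begin{equation}\label{tail}
 S_k\le C't_{k-1}^2+C\hat r_k^3/\sigma .
\end{equation}
We first estimate $\tau_j$ by a projection argument as in \cite[Appendix~A]{WWH}. Hoffman's bound provides $\tilde y\in Y$ with $\bar J^\top\tilde y=\bar J^\top y_{j+1}$ and $|\tilde y-y_j|\le C|\bar J^\top(y_{j+1}-y_j)|$. The multiplier update implies
$$
 (y_j-y_{j+1})^\top(\tilde y-y_{j+1})\le-\rho^{-1}c(x_{j+1})^\top(\tilde y-y_{j+1})\le C\beta_j|\tilde y-y_{j+1}| .
$$
Hence $|\tilde y-y_{j+1}|\le|\tilde y-y_j|+C\beta_j$, and so $\tau_j\le C|\bar J^\top(y_{j+1}-y_j)|+C\beta_j$. Also,
$$
 \bar J^\top(y_{j+1}-y_j)=v_j-v_{j-1}+O(s_j+e_{j+1}\tau_j).
$$
Thus $\tau_j\le C(1+\sigma)(s_j+s_{j-1})+C\beta_j$ for large $j$. By \eqref{par},
\begin{equation}\label{dual}
 \tau_j^2\le CK^{-1}\kappa(s_j^2+s_{j-1}^2)+C\beta_j^2 .
\end{equation}

Concavity of $L_\rho$ in $y$ and \eqref{descent} give $\Psi_{j+1}\le\Psi_j-\rho\kappa s_j^2+\rho\tau_j^2$, and $\Psi_j\to0$. Summing over $j\ge k$ and using \eqref{dual} with $K$ large, we get
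$$
 S_k\le C\Bigl(\max\{\Psi_k,0\}/\rho+t_{k-1}^2+\sum_{j\ge k}\beta_j^2\Bigr).
$$
For $j\ge k$ we have $e_j^2/\rho\le2\hat r_k^2/\sigma$. By \eqref{budget}, the last sum is therefore at most $C\hat r_k^3/\sigma$. By \eqref{psi} and Lemma~\ref{lem:key}(ii),
$$
 \Psi_k/\rho\le C'(t_{k-1}^2+\hat r_k^4)+C\hat r_k^3/\sigma .
$$
Since $\hat r_k\to0$, this proves \eqref{tail}.

\medskip\noindent{\bf Step 4: The linear rate.}
Use \eqref{energy} with $y'=y_\infty$, this time to bound the decrease of $r_j^2$ from above. For $j\ge k$, both parts of Lemma~\ref{lem:key}, together with \eqref{par} and \eqref{small}, give
$$
 r_j^2-r_{j+1}^2\le C't_j^2+\bigl(C'\hat r_k^2+CK^{-1/2}\hat r_k\bigr)\beta_j+CK^{-1/2}\sqrt{\sigma\beta_j}\;t_j .
$$
Sum over $j\ge i$ and take the supremum over $i\ge k$. By \eqref{budget}, the Cauchy--Schwarz inequality and \eqref{tail},
\begin{align*}
 \hat r_k^2&\le C'S_k+C'\hat r_k^3+CK^{-1/2}\Bigl(\hat r_k^2+\sqrt{\sigma\hat r_kS_k}\Bigr)\\
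 &\le C't_{k-1}^2+C'\hat r_k^{1/2}t_{k-1}+\bigl(C'\hat r_k+CK^{-1/2}\bigr)\hat r_k^2 .
\end{align*}
The constant $C$ does not depend on the sequence, so $K$ can be fixed in advance with $CK^{-1/2}\le1/4$. For large $k$, the last term is then absorbed by the left side. Hence $\hat r_k^2\le C't_{k-1}^2$ or $\hat r_k^{3/2}\le C't_{k-1}$, and in both cases $\hat r_k^3\le C't_{k-1}^2$. Now \eqref{tail} gives $S_k\le C'(S_{k-1}-S_k)$. Thus $S_k$ decreases geometrically, and $r_k^3\le C'S_{k-1}$ proves (ii).
\end{proof}

\section{Quadratic convergence of proximal stabilized SQP}
To obtain a quadratic rate, we linearize the proximal step and let $\sigma$ and $\rho$ tend to zero with a fixed large ratio. We begin with equality constraints.

\subsection{Equality constraints}
Let $p=0$, $F(z):=(\nabla_xL(z),h(x))$, $H_k:=\nabla_{xx}^2L(z_k)$ and $J_k:=J(x_k)$. The step $\Delta=(\Delta x,\Delta y)$ solves
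\begin{equation}\label{sys}
 \begin{pmatrix}H_k+\sigma I&J_k^\top\\ J_k&-\rho I\end{pmatrix}\Delta=-F(z_k).
\end{equation}
Ordinary sSQP is the case $\sigma=0$, $\rho=|F(z_k)|$.

\begin{algorithm}[!ht]
\caption{Proximal stabilized SQP}\label{alg}
\textbf{Initialization.} Choose $K\ge2$, $\varepsilon\ge0$ and $z_0$. Set $\kappa:=K^4$ and $k:=j:=0$.

\smallskip\noindent\textbf{Step 1:} If $F(z_k)=0$, stop. Otherwise try $\sigma=2^i|F(z_k)|$ for $i=0,1,\dots$, with $\rho=\sigma/(2\kappa)$, until
\begin{equation}\label{T1}
 H_k+K^{-1}\bigl(\sigma I+\rho^{-1}J_k^\top J_k\bigr)\succeq0
\end{equation}
and the solution of \eqref{sys} satisfies
\begin{equation}\label{T2}
 K\|\Delta\|\le\sigma .
\end{equation}
Denote the accepted values by $\sigma_k,\rho_k,\Delta_k$.

\smallskip\noindent\textbf{Step 2:} If $\|\Delta_k\|<\varepsilon\sigma_k$, and $\sigma_k/2$ was tried and violated \eqref{T1}, take a \emph{safeguard step}: choose a unit vector $u$ of negative curvature for that trial matrix, and set
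$$
 x_{k+1}:=x_k,\qquad y_{k+1}:=y_k+\frac{h''(x_k)[u,u]}{K+j},\qquad j\leftarrow j+1 .
$$
Otherwise take the \emph{regular step} $z_{k+1}:=z_k+\Delta_k$. Increase $k$ and go to Step~1.
\end{algorithm}

\begin{remark}
The ingredients of Step~1 are known. Potschka and Bock~\cite{PB21} use primal-dual proximal steps as a backward Euler scheme. Regularization proportional to the step length is used in~\cite{MS12,NP06}, and \eqref{T1} is an inertia test in the spirit of~\cite{WB06}. What matters here is that $\sigma/\rho$ is fixed and large. The safeguard only excludes limits that violate the second-order necessary condition. We show that it is used finitely often by the argument of the perceptron theorem~\cite{N62}.
\end{remark}

Define the closed convex set
$$
 \Lambda:=\{y\in\M:\ u^\top H(y)u\ge0\ \text{ for all }u\in\ker\bar J\},
$$
which contains $\bar y$. Let $D_k$ be the distance from $z_k$ to $\{\bar x\}\times\Lambda$ in the norm $\|\cdot\|$.

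\begin{theorem}\label{thm:sqp}
For every $R>0$ there is $K_0$ such that the following assertions hold whenever $K\ge K_0$, $\varepsilon\ge0$, $|x_0-\bar x|\le K^{-2}$ and $|y_0|\le R$.
\begin{itemize}
\item[{\rm(i)}] Algorithm~\ref{alg} is well defined and takes finitely many safeguard steps. It either stops at a point of $\{\bar x\}\times\M$ or generates an infinite sequence converging to such a point $z_\infty=(\bar x,y_\infty)$.
\item[{\rm(ii)}] If the sequence is infinite and $\varepsilon>0$, then $y_\infty\in\Lambda$.
\item[{\rm(iii)}] If the sequence is infinite and $y_\infty\in\Lambda$, then
$$
 |z_{k+1}-z_\infty|\le C'|z_k-z_\infty|^2,\qquad |z_k-z_\infty|\le C'|F(z_k)|
$$
for all $k$, and the number of trials in Step~1 is bounded.
\end{itemize}
\end{theorem}

The limit may be critical. For example, when $x_1^2$ is minimized subject to $x_2^2=0$ from a point with $x_2=y=0$, the multiplier stays at the critical value $0$. The error bound in (iii) thus holds along the sequence even when it fails in every neighborhood of $z_\infty$.

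We prepare the proof with three lemmas. The first bounds the step.

\begin{lemma}\label{lem:step}
If \eqref{T1} holds, then \eqref{sys} has a unique solution. For any vector $\zeta$, write $F(z_k)-F'(z_k)\zeta=(\phi,\psi)$. Then
$$
 \|\Delta\|\le C\|\zeta\|+C\sigma^{-1}\bigl(\sqrt\kappa\,|\phi|+\kappa|\psi|\bigr).
$$
\end{lemma}

\begin{proof}
Suppose that the matrix in \eqref{sys} maps $(d,\eta)$ to $(\phi',\psi')$. Eliminate $\eta=(J_kd-\psi')/\rho$, and use \eqref{T1} and $K\ge2$, to get
$$
 \tfrac12\bigl(\sigma|d|^2+|J_kd|^2/\rho\bigr)\le d^\top\phi'+(J_kd)^\top\psi'/\rho .
$$
Hence $\sigma|d|^2+|J_kd|^2/\rho\le4(|\phi'|^2/\sigma+|\psi'|^2/\rho)$. Since $\sigma=2\kappa\rho$, this yields
$$
 \|(d,\eta)\|\le C\sigma^{-1}(\sqrt\kappa\,|\phi'|+\kappa|\psi'|).
$$
In particular, the matrix is nonsingular. Now apply this bound to $\Delta+\zeta$, whose image is $(\sigma\zeta_x-\phi,\,-\rho\zeta_y-\psi)$.
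\end{proof}

In the next two lemmas, $\|z_k-\bar z\|\le R_1$ for a fixed $R_1$, $F(z_k)\ne0$, and $K$ is large in terms of $R_1$. We write $e_k:=|x_k-\bar x|$ and $t_k:=\|\Delta_k\|$. Section~\ref{sec:pre} is applied at $z^+=(x^+,y^+):=z_k+\Delta_k$, with $v=\nabla_xL(z^+)$, $w=-h(x^+)$ and $e=|x^+-\bar x|$. Here $\pi=P=0$, and $u$ is the projection of $x^+-\bar x$ onto $\ker\bar J$. The two tests force $\sigma_k$ to be a large multiple of the unknown distance $D_k$.

\begin{lemma}\label{lem:sigma}
Step~1 terminates, and
\begin{equation}\label{sig}
 C^{-1}\sqrt K\,D_k\le\sigma_k\le CKD_k,\qquad t_k\le CD_k,\qquad \sqrt\kappa\,e\le CD_k .
\end{equation}
Moreover, with $a,b$ as in \eqref{energy},
\begin{equation}\label{res}
 |a|\le\frac{Ct_k^2}{\sqrt\kappa},\qquad |b|\le\frac{Ct_k^2}\kappa,\qquad
 |v|\le\frac{2\sigma_kt_k}{\sqrt\kappa}\le\frac{Ct_k}K,\qquad |w|\le2\rho_kt_k .
\end{equation}
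\end{lemma}

\begin{proof}
Let $z'=(\bar x,y')$ be the point of $\{\bar x\}\times\Lambda$ nearest to $z_k$. Then $|y'-\bar y|\le R_1$. The quantities $|F(z_k)|$, $|H_k-H(y')|$ and $|J_k-\bar J|$ are at most $CD_k$. Splitting any $\xi\in\R^n$ along $\ker\bar J$ and its orthogonal complement gives
$$
 \xi^\top H_k\xi\ge-CD_k|\xi|^2-C|\xi||J_k\xi|\ge-C(D_k+K\rho)|\xi|^2-\frac{|J_k\xi|^2}{K\rho}.
$$
Since $K\rho=\sigma/(2K^3)$, test \eqref{T1} holds for $\sigma\ge CKD_k$. For such $\sigma$, apply Lemma~\ref{lem:step} with $\zeta=z_k-z'$. Taylor's formula gives $|\phi|\le Ce_kD_k$ and $|\psi|\le Ce_k^2$, and $\sqrt\kappa\,e_k\le D_k$. Therefore $\|\Delta\|\le C(D_k+D_k^2/\sigma)\le CD_k$.

Both tests thus hold for all $\sigma\ge CKD_k$, with a larger $C$. This proves termination and the upper bound on $\sigma_k$. The bounds on $t_k$ and $e$ follow from \eqref{T2}. By \eqref{sys}, $a$ and $-b$ are the linearization errors of the two components of $F$, which gives the first two estimates in \eqref{res}. The other two follow from these, \eqref{T2} and $\sigma_k\le CK$.

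It remains to prove that $D_k\le C\theta$, where $\theta:=\sigma_k/\sqrt K$. Since $D_k\le R_1$, we may assume that $\theta\le1$. Then $\sigma_kt_k\le\theta^2\le1$ and $t_k\le\theta$. By \eqref{holder} and \eqref{res},
$$
 \kappa e^2\le C(\sigma_k^2t_k^2+\sigma_kt_k)\le C\theta^2 .
$$
Hence $\sqrt\kappa\,e_k\le C\theta$. The projection $\hat y$ of $y_k$ onto the affine set $\M$ satisfies
$$
 |y_k-\hat y|\le t_k+C|\nabla_xL(\bar x,y^+)|\le t_k+C(|v|+e)\le C\theta .
$$
For a unit vector $\xi\in\ker\bar J$ we have $|J_k\xi|\le Ce_k$, so \eqref{T1} gives $\xi^\top H_k\xi\ge-C\sigma_k/K$. Thus $\xi^\top H(\hat y)\xi\ge-\nu$, where $\nu:=C\theta$. By Assumption~\ref{ass:sosc}, the point $(\gamma\hat y+\nu\bar y)/(\gamma+\nu)$ belongs to $\Lambda$. Its distance from $\hat y$ is at most $C\theta$, and the proof is complete.
\end{proof}

The conservation law now takes the following form. Set
$$
 \beta_k:=e^2/\rho_k,\qquad m_k:=\beta_k+t_k^2/D_k .
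$$

\begin{lemma}\label{lem:cons}
For $z'=(\bar x,y')$ with $y'\in\M$ and $|y'-\bar y|\le R_1$,
\begin{equation}\label{cons}
 \Bigl|\,\|z_k-z'\|^2-\|z^+-z'\|^2-t_k^2-\frac{u^\top H(y')u}{\rho_k}\Bigr|\le\frac C{\sqrt K}\bigl(D_k+\|z_k-z'\|\bigr)m_k .
\end{equation}
Moreover, $u^\top H(\bar y)u/\rho_k\ge\gamma\beta_k-CK^{-1/2}m_k$.
\end{lemma}

\begin{proof}
By \eqref{sig}, we have $e\le CD_k/K^2$ and $e=\sqrt{\rho_k\beta_k}\le CK^{-3/2}\sqrt{D_k\beta_k}$. Together with \eqref{res} and $t_k\le CD_k$, this gives
\begin{equation}\label{rem}
 \rho_k^{-1}(|v|+e)(|w|+e^2)\le C(t_k/K+e)(t_k+\beta_k)\le CK^{-1}D_km_k .
\end{equation}
Also $|y^+-y'|\le\|z_k-z'\|+CD_k$, and hence
$$
 \rho_k^{-1}\bigl(|a|e+2|b||y^+-y'|\bigr)\le C\bigl(D_k+\|z_k-z'\|\bigr)t_k^2/\sigma_k .
$$
The lower bound in \eqref{sig} gives $t_k^2/\sigma_k\le CK^{-1/2}m_k$. Now \eqref{cons} follows from \eqref{energy} and Lemma~\ref{lem:key}(i). The last assertion follows from $|u|^2\ge e^2-Ce(|w|+e^2)$ and \eqref{rem}.
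\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqp}]
Let $M\ge1$ bound $|h''(x)[u,u]|$ for $x\in B$ and $|u|=1$. Put
$$
 \alpha:=\gamma/(4M),\qquad E_k:=\|z_k-\bar z\|^2+\alpha D_k .
$$
Then $E_0\le R_1^2$ for a number $R_1$ that does not depend on $K$.

\medskip\noindent{\bf Step 1: Decrease of $E_k$.}
Suppose that $E_k\le R_1^2$, so that the preceding lemmas apply. Consider first a regular step. Lemma~\ref{lem:cons}, with $z'=\bar z$ and with $z'$ the nearest point of $\{\bar x\}\times\Lambda$, gives
\begin{align*}
 \|z_{k+1}-\bar z\|^2&\le\|z_k-\bar z\|^2-\gamma\beta_k+CK^{-1/2}m_k,\\
 D_{k+1}\le\frac{D_{k+1}^2+D_k^2}{2D_k}&\le D_k-\frac{t_k^2}{2D_k}+CK^{-1/2}m_k .
\end{align*}
For large $K$, it follows that
\begin{equation}\label{dec}
 m_k\le C(E_k-E_{k+1}).
\end{equation}

At a safeguard step, the chosen unit vector satisfies $u^\top H_ku<0$ and $|J_ku|^2\le CK\rho_k\le CK^{-2}$. It is thus within $C/K$ of $\ker\bar J$, and
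$$
 (\bar y-y_k)^\top h''(x_k)[u,u]=u^\top\nabla_{xx}^2L(x_k,\bar y)u-u^\top H_ku\ge\gamma/2 .
$$
With $\vartheta:=1/(K+j)$ and $K$ large, we obtain
$$
 E_{k+1}\le E_k-\gamma\vartheta+M^2\vartheta^2+\alpha M\vartheta\le E_k-\gamma\vartheta/2 .
$$
By induction, $E_k\le R_1^2$ throughout. Since $\sum_j1/(K+j)=\infty$, there are finitely many safeguard steps. If the algorithm stops, then $x_k=\bar x$ by \eqref{holder}. From now on the sequence is infinite, and all indices lie beyond the last safeguard step.

\medskip\noindent{\bf Step 2: Convergence.}
By \eqref{dec}, $\sum_km_k<\infty$. Hence $t_k$, $e_k$ and $F(z_k)$ tend to zero. Let $z_\infty\in\{\bar x\}\times\M$ be an accumulation point, and put $r_k:=\|z_k-z_\infty\|$. By \eqref{cons}, $|r_k^2-r_{k+1}^2|\le Cm_k$. Thus $r_k\to0$, which proves (i).

Suppose that $\varepsilon>0$ and $y_\infty\notin\Lambda$. By \eqref{sig}, $\sigma_k$ is bounded away from zero. For large $k$, we then have $t_k<\varepsilon\sigma_k$, and $\sigma_k/2$ was tried and rejected. Had it satisfied \eqref{T1}, it would also have satisfied \eqref{T2}, by Lemma~\ref{lem:step} with $\zeta=0$ and $F(z_k)\to0$. So another safeguard step is taken. This contradiction proves (ii).

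\medskip\noindent{\bf Step 3: The error is comparable to $D_k$.}
Assume that $y_\infty\in\Lambda$. Then $D_k\le r_k$, and \eqref{dec} gives
$$
 \sum_{i\ge k}m_i\le C\bigl(E_k-\|z_\infty-\bar z\|^2\bigr)\le Cr_k .
$$
Let $z'$ be the point of $\{\bar x\}\times\Lambda$ nearest to $z_k$, and let $N:=\sup_{i\ge k}\|z_i-z'\|$. For $i\ge k$ we have $D_i\le N$ and $r_i\le2N$. Summing \eqref{cons} and using $y'\in\Lambda$, we find $N^2\le D_k^2+CK^{-1/2}N^2$. Hence $N\le2D_k$ for large $K$, and
\begin{equation}\label{comp}
 D_i\le r_i\le4D_k\quad(i\ge k),\qquad\sum_{i\ge k}m_i\le CD_k .
\end{equation}

\medskip\noindent{\bf Step 4: A lower bound for the remaining steps.}
Let $\omega_i$ be the quantity $\omega$ of Lemma~\ref{lem:key}(ii) at $z_{i+1}$, with $y'=y_\infty$. By \eqref{sig}, \eqref{res} and \eqref{comp},
\begin{equation}\label{om}
 \omega_i^2\le C'D_i^2(t_i^2+e_{i+1}^2)\le C'D_i^3m_i .
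\end{equation}
Therefore $|u^\top H(y_\infty)u|/\rho_i\le C'D_i^2m_i$, which is at most $K^{-1/2}D_im_i$ for large $i$. Then \eqref{cons} gives $r_i^2-r_{i+1}^2\le t_i^2+CK^{-1/2}D_im_i$. Summing and using \eqref{comp}, we obtain for large $K$ and $k$
\begin{equation}\label{low}
 r_k^2\le2\sum_{i\ge k}t_i^2 .
\end{equation}

\medskip\noindent{\bf Step 5: The quadratic rate.}
Let $\zeta_i$ be the least-norm solution of $F'(z_\infty)\zeta=F'(z_\infty)(z_i-z_\infty)$. The two components of $F(z_i)-F'(z_\infty)\zeta_i$ are $O(e_ir_i)$ and $O(e_i^2)$. Hence
\begin{equation}\label{zeta}
 \|\zeta_i\|\le C'\bigl(|F(z_i)|+e_ir_i\bigr)\le C'\omega_{i-1}.
\end{equation}
Moreover, $|H_i-H(y_\infty)|\le Cr_i$, $|J_i-\bar J|\le Ce_i$ and $\sqrt\kappa\,e_i\le r_i$. Lemma~\ref{lem:step} with $\zeta=\zeta_i$ therefore gives
$$
 t_i\le C\|\zeta_i\|+C\frac{r_i}{\sigma_i}\bigl(\sqrt\kappa\,e_i+\|\zeta_i\|\bigr).
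$$
Here $r_i/\sigma_i\le4D_i/\sigma_i\le CK^{-1/2}$ and $\sqrt\kappa\,e_i\le\sqrt\kappa\,e_{i+1}+t_i$. We absorb the resulting multiple of $t_i$ on the left and use $\kappa e_{i+1}^2=\sigma_i\beta_i/2$. This yields
\begin{equation}\label{up}
 t_i^2\le C\|\zeta_i\|^2+CK^{-1/2}D_im_i .
\end{equation}
Insert \eqref{up} into \eqref{low} at the index $k+1$. By \eqref{zeta}, \eqref{om} and \eqref{comp},
$$
 r_{k+1}^2\le C'\sum_{i\ge k}D_i^3m_i+\frac C{\sqrt K}\sum_{i\ge k+1}D_im_i\le C'r_k^4+\frac C{\sqrt K}\,r_{k+1}^2 .
$$
Each lower bound imposed on $K$ involves only constants of type $C$, so $K_0$ can be fixed independently of the sequence. We conclude that $r_{k+1}\le C'r_k^2$ for large $k$.

It follows that $t_k/r_k\to1$. Since $D_km_k\le Cr_k^2$, estimates \eqref{up} and \eqref{zeta} give $r_k\le C\|\zeta_k\|\le C'(|F(z_k)|+r_k^2)$. Thus $r_k\le C'|F(z_k)|$ for large $k$. By \eqref{sig}, $\sigma_k/|F(z_k)|$ is bounded, and so is the number of trials. Enlarging $C'$ covers the finitely many earlier indices and the passage to the Euclidean norm.
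\end{proof}

\subsection{Inequality constraints and the choice of the parameter}
For problem \eqref{nlp}, we treat the active constraints as equalities, as in~\cite{IS04,W05}. They can be identified in the manner of~\cite{FFK98} without a good multiplier. Given $x_0$ and $K$, set $\mathcal A:=\{i:\ g_i(x_0)\ge-1/K\}$ and consider
\begin{equation}\label{red}
 \min_x f(x)\quad\text{subject to}\quad h(x)=0,\quad g_{\mathcal A}(x)=0 .
\end{equation}
We apply Algorithm~\ref{alg} with $\varepsilon>0$ to \eqref{red}, starting from $x_0$ and the corresponding components of $y_0$. Its multipliers may have negative entries. Multipliers of the correct sign are given by
$$
 \hat y_k:=\operatorname*{argmin}\bigl\{|\nabla_xL(x_k,y)|^2+|F(z_k)|^2|y|^2:\ y=(\lambda,\mu)\in Y,\ \mu_i=0\text{ for }i\notin\mathcal A\bigr\},
$$
where $F$ and $z_k$ refer to \eqref{red}. They play no role in the iteration.

\begin{corollary}\label{cor:ineq}
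The following assertions hold.
\begin{itemize}
\item[{\rm(i)}] For every $R>0$ there is $K_0$ with the following property. If $K\ge K_0$, $|x_0-\bar x|\le K^{-2}$ and $|y_0|\le R$, then the algorithm either stops with $x_k=\bar x$, or $\{z_k\}$ converges $Q$-quadratically and $x_k\to\bar x$. In the latter case, $\{\hat y_k\}$ is bounded and $\mathcal R(x_k,\hat y_k)\to0$ $R$-quadratically.
\item[{\rm(ii)}] Every point $(\bar x,y^*)$ with $y^*\in\M$ has a neighborhood in $\R^n\times Y$ such that, for each $z_0$ in it with $\mathcal R(z_0)\ne0$, the conclusions of {\rm(i)} hold with $K:=|\mathcal R(z_0)|^{-1/5}$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) For large $K$, the set $\mathcal A$ is the active set at $\bar x$. The restriction of $\bar y$ is a multiplier of \eqref{red}, and the critical subspace of \eqref{red} is contained in $\mathcal C$. Hence Theorem~\ref{thm:sqp} applies and gives $e_k\le C'|F(z_k)|$. Comparing $\hat y_k$ with the feasible point $\bar y$ shows that $|\hat y_k|\le C'$ and $|\nabla_xL(x_k,\hat y_k)|\le C'|F(z_k)|$. The other components of $\mathcal R(x_k,\hat y_k)$ are $O(e_k)$.

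(ii) Put $\varrho:=|\mathcal R(z_0)|$. For each inequality with $\mu_{0,i}\le-g_i(x_0)$, replace $\mu_{0,i}$ by zero and set the corresponding component of $w$ to zero. Near $(\bar x,y^*)$, this includes all inactive constraints. For the other constraints, set $w_i:=-c_i(x_0)$. The modified pair has a residual $(v,w)=O(\varrho)$ for the problem without its inactive constraints. By \eqref{holder},
$$
 |x_0-\bar x|\le C\varrho^{1/2}\le\varrho^{2/5}=K^{-2}
$$
for small $\varrho$. Since also $K\ge K_0$ for small $\varrho$, part (i) applies with $R=|y^*|+1$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{B82} D.~P. Bertsekas, \emph{Constrained Optimization and Lagrange Multiplier Methods}, Academic Press, 1982.
\bibitem{FFK98} F. Facchinei, A. Fischer, and C. Kanzow, \emph{On the accurate identification of active constraints}, SIAM J. Optim., 9 (1998), pp.~14--32.
\bibitem{FS10} D. Fern\'andez and M.~V. Solodov, \emph{Stabilized sequential quadratic programming for optimization and a stabilized Newton-type method for variational problems}, Math. Program., 125 (2010), pp.~47--73.
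\bibitem{FS12} D. Fern\'andez and M.~V. Solodov, \emph{Local convergence of exact and inexact augmented Lagrangian methods under the second-order sufficient optimality condition}, SIAM J. Optim., 22 (2012), pp.~384--407.
\bibitem{GKR17} P.~E. Gill, V. Kungurtsev, and D.~P. Robinson, \emph{A stabilized SQP method: superlinear convergence}, Math. Program., 163 (2017), pp.~369--410.
\bibitem{H99} W.~W. Hager, \emph{Stabilized sequential quadratic programming}, Comput. Optim. Appl., 12 (1999), pp.~253--273.
\bibitem{HS26} N.~T.~V. Hang and E. Sarabi, \emph{Stabilized SQP method for convex piecewise linear-quadratic composite optimization problems}, arXiv:2610.13741, 2026.
\bibitem{Hof} A.~J. Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards, 49 (1952), pp.~263--265.
\bibitem{IKS15} A.~F. Izmailov, A.~S. Kurennoy, and M.~V. Solodov, \emph{Local convergence of the method of multipliers for variational and optimization problems under the noncriticality assumption}, Comput. Optim. Appl., 60 (2015), pp.~111--140.
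\bibitem{IKS18} A.~F. Izmailov, A.~S. Kurennoy, and M.~V. Solodov, \emph{Critical solutions of nonlinear equations: local attraction for Newton-type methods}, Math. Program., 167 (2018), pp.~355--379.
\bibitem{IS04} A.~F. Izmailov and M.~V. Solodov, \emph{Newton-type methods for optimization problems without constraint qualifications}, SIAM J. Optim., 15 (2004), pp.~210--228.
\bibitem{IS11} A.~F. Izmailov and M.~V. Solodov, \emph{On attraction of linearly constrained Lagrangian methods and of stabilized and quasi-Newton SQP methods to critical multipliers}, Math. Program., 126 (2011), pp.~231--257.
\bibitem{IS12} A.~F. Izmailov and M.~V. Solodov, \emph{Stabilized SQP revisited}, Math. Program., 133 (2012), pp.~93--120.
\bibitem{IS15} A.~F. Izmailov and M.~V. Solodov, \emph{Critical Lagrange multipliers: what we currently know about them, how they spoil our lives, and what we can do about it}, TOP, 23 (2015), pp.~1--26.
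\bibitem{ISU15} A.~F. Izmailov, M.~V. Solodov, and E.~I. Uskov, \emph{Combining stabilized SQP with the augmented Lagrangian algorithm}, Comput. Optim. Appl., 62 (2015), pp.~405--429.
\bibitem{MS12} R.~D.~C. Monteiro and B.~F. Svaiter, \emph{Iteration-complexity of a Newton proximal extragradient method for monotone variational inequalities and inclusion problems}, SIAM J. Optim., 22 (2012), pp.~914--935.
\bibitem{NP06} Yu. Nesterov and B.~T. Polyak, \emph{Cubic regularization of Newton method and its global performance}, Math. Program., 108 (2006), pp.~177--205.
\bibitem{N62} A.~B.~J. Novikoff, \emph{On convergence proofs on perceptrons}, in Proc. Symposium on the Mathematical Theory of Automata, 1962, pp.~615--622.
\bibitem{P02} T. Pennanen, \emph{Local convergence of the proximal point algorithm and multiplier methods without monotonicity}, Math. Oper. Res., 27 (2002), pp.~170--191.
\bibitem{PB21} A. Potschka and H.~G. Bock, \emph{A sequential homotopy method for mathematical programming problems}, Math. Program., 187 (2021), pp.~459--486.
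\bibitem{R74} R.~T. Rockafellar, \emph{Augmented Lagrange multiplier functions and duality in nonconvex programming}, SIAM J. Control, 12 (1974), pp.~268--285.
\bibitem{R76} R.~T. Rockafellar, \emph{Augmented Lagrangians and applications of the proximal point algorithm in convex programming}, Math. Oper. Res., 1 (1976), pp.~97--116.
\bibitem{WB06} A. W\"achter and L.~T. Biegler, \emph{On the implementation of an interior-point filter line-search algorithm for large-scale nonlinear programming}, Math. Program., 106 (2006), pp.~25--57.
\bibitem{W98} S.~J. Wright, \emph{Superlinear convergence of a stabilized SQP method to a degenerate solution}, Comput. Optim. Appl., 11 (1998), pp.~253--275.
\bibitem{W05} S.~J. Wright, \emph{An algorithm for degenerate nonlinear programming with rapid local convergence}, SIAM J. Optim., 15 (2005), pp.~673--696.
\bibitem{WWH} Y. Wu, Y. Wang, and Y. Hu, \emph{On primal superlinear convergence of stabilized sequential quadratic programming}, arXiv:2611.36313, 2026.
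\end{thebibliography}

\end{document}
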